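\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\Hu}{H^1(\RT)}
\newcommand{\Du}{{\mathcal D}^{1,2}(\RT)}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\Sol}{\mathcal S}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Nonexistence of odd solutions\\ and existence of nonradial solutions\\
for the Schr\"odinger--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of arXiv:0906.5356 asserts that the Schr\"odinger--Poisson
system in $\RT$ with a Berestycki--Lions nonlinearity has a nontrivial solution
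which is odd in $x_3$. This statement is false, so no proof of it, simpler or
otherwise, can be given: an integration by parts on a half space shows that
every odd solution is zero. We then prove a corrected statement. For the same
system and under the same hypotheses there is a nonradial solution which is
positive, cylindrically symmetric and \emph{even} in $x_3$.
\end{abstract}

\section*{Introduction}

This note concerns the system
\begin{equation}\label{SP}\tag{$\mathcal{SP}$}
\left\{
\begin{array}{ll}
-\Delta u+q\phi u=g(u)&\hbox{in }\RT,\\
-\Delta \phi=q u^2&\hbox{in }\RT,
\end{array}
\right.
\end{equation}
where $q>0$ and $g$ satisfies conditions of Berestycki--Lions type \cite{BL}:
\begin{itemize}
\item[({\bf g1})] $g:\R\to\R$ is continuous and odd;
\item[({\bf g2})] $-\infty<\liminf_{s\to0^+}g(s)/s\le\limsup_{s\to0^+}g(s)/s<0$;
\item[({\bf g3})] $\limsup_{s\to+\infty}g(s)/s^p\le0$ for some $p\in(1,5)$;
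\item[({\bf g4})] $G(\zeta)>0$ for some $\zeta>0$, where $G(s)=\int_0^sg$.
\end{itemize}
A solution is a pair $(u,\phi)\in\Hu\times\Du$, with $g(u)\in L^1_{loc}$, which
satisfies \eqref{SP} in the sense of distributions.

Radial solutions for small $q$ were found in \cite{ADP}. Azzollini
\cite[Theorem 0.1]{Az} states that, under ({\bf g1})--({\bf g4}) and for some
$q>0$, there is also a cylindrically symmetric solution with $u$ odd in $x_3$
and positive for $x_3>0$, and with $\phi$ even in $x_3$ and positive. The
symmetry class comes from d'Avenia's work on pure powers \cite{DA}.

\emph{Such a solution does not exist.} If $u$ is odd in $x_3$, multiplying the
first equation by $\partial_3u$ and integrating over $\{x_3>0\}$ gives
\begin{equation}\label{eq:odd}
\int_{\{x_3=0\}}(\partial_3u)^2
+\frac{q^2}{4\pi}\iint_{\{x_3>0>y_3\}}
\frac{x_3-y_3}{|x-y|^3}\,u^2(x)u^2(y)\,dx\,dy=0,
\end{equation}
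which forces $u=0$. In mechanical terms, two lumps of opposite sign repel each
other, their charges repel each other too, and nothing holds them together.
Lumps of the same sign attract each other, and this attraction can balance the
Coulomb force. We use this balance to recover the conclusion announced in the
abstract of \cite{Az}, the existence of a nonradial solution.

The multiplier $\partial_3u$ is that of Esteban and Lions \cite{EL}, who proved
nonexistence on a half space when $q=0$. For an \emph{attractive} nonlocal term
odd solutions do exist, see \cite{GV}. Clusters of peaks for
Schr\"odinger--Poisson systems have been obtained by Lyapunov--Schmidt
reduction, by Ruiz and Vaira \cite{RV} with an external potential and by Ianni
and Vaira \cite{IV} without one. The solutions in \cite{IV} are nonradial and
change sign. That method needs a nondegenerate ground state, which
({\bf g1})--({\bf g4}) do not provide.

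For the scalar equation, nondegeneracy was dispensed with in the local
deformation arguments of Byeon and Jeanjean \cite{BJ} and of Byeon and Tanaka
\cite{BT}. From them we borrow the idea of confining a descent flow by a
gradient bound on a shell. Teng and Wang \cite{TW} recently constructed
nonradial sign-changing solutions for $q=0$ under the Berestycki--Lions
conditions (see also the work of Jing, Liu and Liu discussed there). They too
measure the force between peaks by integrating the stress over separating
planes, and use it to choose descent directions. Our final step is an instance
of Wa\.zewski's connectedness principle \cite{W}.

We prove two theorems. The first disproves \cite[Theorem 0.1]{Az} for every
admissible $g$, and the second replaces it.

\begin{theorem}\label{th:no}
Assume {\rm({\bf g1})--({\bf g3})} and let $q>0$. If $(u,\phi)$ solves
\eqref{SP} and $u$ is odd in $x_3$, then $u=\phi=0$.
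\end{theorem}

\begin{theorem}\label{th:yes}
Assume {\rm({\bf g1})--({\bf g4})}. There are arbitrarily small $q>0$ for which
\eqref{SP} has a solution $(u,\phi)\in\Hu\times\Du$ such that
\begin{enumerate}
\item $u$ and $\phi$ are even in $x_3$;
\item $u$ and $\phi$ are invariant under rotations about the $x_3$-axis;
\item $u$ and $\phi$ are positive, and $u$ is not radial about any point.
\end{enumerate}
\end{theorem}

Section \ref{sec:fun} contains the identity behind \eqref{eq:odd} and the
variational framework. Section \ref{sec:comp} deals with weak limits and with
functions whose mass lies far from the plane $x_3=0$. The theorems are proved in
Section \ref{sec:proof}, where we also locate the error in \cite{Az}. Theorem
\ref{th:no} needs only Lemmas \ref{le:reg} and \ref{le:force}.

\section{The functional setting}\label{sec:fun}

We write $x=(x',x_3)$ and $\nabla'=(\partial_1,\partial_2)$, and $\|\cdot\|$ is
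the norm of $\Hu$. For $u\in\Hu$ put
\[
N_u=\frac1{4\pi|x|}*u^2,\qquad D(u)=\irt N_uu^2 .
\]
It is standard that $N_u$ is the only solution in $\Du$ of $-\Delta N=u^2$, that
$D(u)=\|\nabla N_u\|_2^2\le C\|u\|^4$, and that $D$ is of class $C^1$ with
$D'(u)v=4\irt N_uuv$. Thus the second equation of \eqref{SP} means $\phi=qN_u$.

By ({\bf g1})--({\bf g3}) there are $\theta,\mu,K>0$ such that
\begin{equation}\label{eq:g}
-Ks^2\le g(s)s\le-\mu s^2\quad(|s|\le\theta),\qquad
g(s)s\le K|s|^{p+1}\quad(s\in\R).
\end{equation}
The next two lemmas use only \eqref{eq:g} and the continuity of $g$. We state
them for the equation
\begin{equation}\label{eq:E}
-a\Delta u+Wu=g(u),\qquad W=\kappa N_u+\lambda w,\qquad w(x)=e^{-|x|^2},
\end{equation}
with constants $a>0$ and $\kappa,\lambda\ge0$. System \eqref{SP} is the case
$a=1$, $\kappa=q^2$, $\lambda=0$.

\begin{lemma}\label{le:reg}
Let $u\in\Hu$ solve \eqref{eq:E}. Then $u\in H^2\cap C^1\cap L^\infty$, the
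functions $W$ and $\nabla W$ are bounded, and $|g(u)|+|\Delta u|\le C|u|$.
Moreover
\begin{equation}\label{eq:sup}
|u(x)|\le C_0\|u\|_{L^2(B_1(x))}\qquad(x\in\RT),
\end{equation}
where $C_0$ depends only on $K$, $p$ and upper bounds for $1/a$ and $\|u\|$.
\end{lemma}

\begin{proof}
Since $\Delta u\in L^1_{loc}$, Kato's inequality
$\Delta|u|\ge\sgn(u)\Delta u$ holds \cite{K}. With $W\ge0$ and \eqref{eq:g} it
gives
\[
-\Delta|u|\le b\,|u|,\qquad b=Ka^{-1}|u|^{p-1}\in L^r(\RT),\qquad
r=\frac6{p-1}>\frac32 .
\]
The De Giorgi--Moser estimate \cite[Theorem 4.1]{HL} says that a nonnegative
$v\in H^1(B_1)$ with $-\Delta v\le bv$ satisfies
$\sup_{B_{1/2}}v\le C\|v\|_{L^2(B_1)}$, where $C$ depends only on $r>3/2$ and
on a bound for $\|b\|_r$. This is \eqref{eq:sup}. Hence $u$ is bounded, and
$|g(u)|\le C|u|$ by \eqref{eq:g}. As $u^2\in L^1\cap L^\infty$, both $N_u$ and
$\nabla N_u$ are bounded. So $|\Delta u|\le C|u|\in L^2\cap L^\infty$, and
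$u\in H^2\cap C^1$.
\end{proof}

The vertical Coulomb force across the plane $x_3=t$ is
\[
R_t(u)=\frac1{4\pi}\iint_{\{x_3>t>y_3\}}
\frac{x_3-y_3}{|x-y|^3}\,u^2(x)u^2(y)\,dx\,dy\ \ge0 .
\]

\begin{lemma}\label{le:force}
Let $u\in\Hu$ solve \eqref{eq:E}. For every $t\in\R$,
\begin{multline}\label{eq:force}
\int_{\{x_3=t\}}\Big(a|\nabla'u|^2-a(\partial_3u)^2+Wu^2-2G(u)\Big)dx'\\
=\kappa R_t(u)-\lambda\int_{\{x_3>t\}}u^2\,\partial_3w .
\end{multline}
\end{lemma}

\begin{proof}
Let $\Omega=\{x_3>t\}$ and $\Pi=\partial\Omega$. Multiply \eqref{eq:E} by
$2\partial_3u$ and integrate over $\Omega$. The three terms are computed by
\begin{align*}
-2\int_\Omega\Delta u\,\partial_3u
&=\int_\Omega\partial_3|\nabla u|^2+2\int_\Pi(\partial_3u)^2
=\int_\Pi\big((\partial_3u)^2-|\nabla'u|^2\big),\\
2\int_\Omega Wu\,\partial_3u&=-\int_\Pi Wu^2-\int_\Omega u^2\,\partial_3W,\\
2\int_\Omega g(u)\,\partial_3u&=-2\int_\Pi G(u).
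\end{align*}
These integrations by parts are legitimate: by Lemma \ref{le:reg}, $u\in H^2$
and the functions $|\nabla u|^2$, $Wu^2$, $G(u)$ belong to $W^{1,1}(\RT)$. So
the left side of \eqref{eq:force} equals $-\int_\Omega u^2\partial_3W$. Finally
\[
-\int_\Omega u^2\,\partial_3N_u
=\frac1{4\pi}\int_\Omega\irt\frac{x_3-y_3}{|x-y|^3}\,u^2(x)u^2(y)\,dy\,dx
=R_t(u),
\]
because the integral converges absolutely and its part over
$\Omega\times\Omega$ vanishes by antisymmetry.
\end{proof}

The rest of this section and Section \ref{sec:comp} serve only Theorem
\ref{th:yes}, and ({\bf g4}) is now assumed. We first truncate $g$ as in
\cite{BL}. Decreasing $\zeta$ if necessary, we may suppose that $G(\zeta)>0$ and
$g(\zeta)>0$. Let $s_0$ be the first zero of $g$ after $\zeta$, with
$s_0=+\infty$ if there is none. Redefine $g(s)=0$ for $s>s_0$, and also
$g(s)=-\mu s$ for $s<0$. Then \eqref{eq:g} still holds, and
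$|g(s)|\le C(|s|+|s|^p)$.

Testing \eqref{eq:E} with $u^-$ and $(u-s_0)^+$ shows that its solutions now
satisfy $0\le u\le s_0$. Hence they solve the equation with the original $g$.
The nontrivial ones are positive, by Lemma \ref{le:reg} and the strong maximum
principle.

Let $X$ be the space of the functions in $\Hu$ which depend only on $|x'|$ and
$|x_3|$. For $\kappa\ge0$ define the $C^1$ functionals
\begin{gather*}
T(u)=\irt|\nabla u|^2,\qquad V(u)=\irt G(u),\qquad P(u)=\frac12\irt wu^2,\\
F_\kappa(u)=T(u)^4-V(u)+\frac\kappa4D(u).
\end{gather*}
We identify derivatives with gradients in $\Hu$. By invariance, $F_\kappa'(u)$
and $P'(u)$ belong to $X$ when $u\in X$. The equation
$F_\kappa'(u)+\lambda P'(u)=0$ is \eqref{eq:E} with $a=8T(u)^3$. As is usual for
equations of Kirchhoff type, a dilation will remove the coefficient $a$. The
functional $P$ is small when the mass of $u$ is far from the origin.

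The fourth power makes $F_\kappa$ coercive. Indeed
$G(s)\le-\frac\mu2s^2+Cs^6$, so
$F_\kappa(u)\ge T(u)^4-CT(u)^3+\frac\mu2\|u\|_2^2$ by Sobolev's inequality.

By \cite[Theorem 2]{BL}, the minimum of $T$ on $\{V=1\}$ is attained by a
positive, radially decreasing function $U_*\in\Hu$. (The values of $g$ on the
negative axis are irrelevant here, since $V(v)\le V(v^+)$ and $T(v^+)\le T(v)$.)
By scaling, $V\le ST^3$ on $\Hu$ with $S=T(U_*)^{-3}$, and equality holds for
the dilations of $U_*$. Put $m=\min_{t\ge0}(16t^4-2St^3)<0$. A suitable dilation
$U$ of $U_*$ then satisfies
\begin{equation}\label{eq:m}
m=(2T(U))^4-2V(U)\le(2T(v))^4-2V(v)\qquad\hbox{for all }v\in\Hu .
\end{equation}
Thus $m$ is the least value of $F_0$ on two equal lumps infinitely far apart.
By the lower bound for $F_\kappa$, there are $M,a_0,a_1>0$, independent of
$\kappa\ge0$, such that
\begin{equation}\label{eq:bd}
F_\kappa(u)\le m/2\quad\Longrightarrow\quad
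\|u\|\le M,\quad a_0\le8T(u)^3\le a_1 .
\end{equation}

\section{Compactness}\label{sec:comp}

Let $\Sol_{\kappa,\lambda}$ be the set of all $u\in X\setminus\{0\}$ with
$\|u\|\le M$ which solve \eqref{eq:E} for some $a\in[a_0,a_1]$. Since $a$ is
left free, weak convergence is all we need.

\begin{lemma}\label{le:weak}
Let $u_n\in X$ and $\kappa_n,\lambda_n\ge0$ satisfy
\[
\kappa_n\to\kappa,\quad F_{\kappa_n}(u_n)\le m/2,\quad P(u_n)\to\delta>0,\quad
F_{\kappa_n}'(u_n)+\lambda_nP'(u_n)\to0 .
\]
Then a subsequence of $(\lambda_n)$ converges to some $\lambda$, and there is
$u\in\Sol_{\kappa,\lambda}$ with $P(u)=\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:bd}, $\|u_n\|\le M$. Testing with $u_n$ shows that
$2\lambda_nP(u_n)$ is bounded. Along a subsequence $\lambda_n\to\lambda$,
$8T(u_n)^3\to a\in[a_0,a_1]$, and $u_n\to u$ weakly in $X$ and strongly in
$L^s_{loc}$ for $s<6$. Then $g(u_n)\to g(u)$ in $L^1_{loc}$ and
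$N_{u_n}\rightharpoonup N_u$ in $\Du$, so $u$ solves \eqref{eq:E}. Since $w$
vanishes at infinity, $P(u)=\delta$.
\end{proof}

Let $u\in X$ with $\|u\|\le M$. Rotating the ball $B_1(x)$ about the axis, we
see that $\int_{B_1(x)}u^2\le C/(1+|x'|)$. The same integral is at most
$2e^{(|x|+1)^2}P(u)$. Hence, for each $R>0$ and uniformly among such $u$,
\begin{equation}\label{eq:slab}
\sup_{|x_3|\le R}\|u\|_{L^2(B_1(x))}\to0\qquad\hbox{as }P(u)\to0 .
\end{equation}

\begin{lemma}\label{le:level}
For each $\eta>0$ there is $\delta>0$ such that $F_0(u)>m-\eta$ whenever
$u\in X$ and $P(u)\le\delta$.
\end{lemma}

\begin{proof}
Otherwise there are $u_n\in X$ with $P(u_n)\to0$ and $F_0(u_n)\le m-\eta$, so
that $\|u_n\|\le M$. Fix $R\ge1$. By Lions' lemma \cite[Lemma I.1]{L}, a bounded
sequence in $\Hu$ whose $L^2$ norms on unit balls tend to zero uniformly tends
to zero in $L^{p+1}$. By \eqref{eq:slab} this applies to $u_n$ times a cut-off
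in $x_3$, so $u_n\to0$ in $L^{p+1}(\{|x_3|<R\})$.

Put $v_n=\min\{1,x_3^+/R\}\,u_n$. By \eqref{eq:g},
$G(\tau s)\ge G(s)-K|s|^{p+1}$ for $0\le\tau\le1$. As $u_n$ is even in $x_3$, we
obtain
\[
2V(v_n)\ge V(u_n)-o(1),\qquad 2T(v_n)\le T(u_n)+C/R .
\]
Now \eqref{eq:m} gives $m\le m-\eta+C/R$, which is false for large $R$.
\end{proof}

The next lemma says that attraction alone cannot keep two distant lumps at rest,
and that for $\kappa>0$ repulsion prevails when they are far enough apart.

\begin{lemma}\label{le:balance}
\begin{itemize}
\item[i)] There is $\delta_0>0$, independent of $\kappa$ and $\lambda$, such
that if $u\in\Sol_{\kappa,\lambda}$ and $P(u)\le2\delta_0$, then
$\kappa+\lambda>0$ and $u$ is not radial about any point.
\item[ii)] For each $\kappa>0$ there is $\delta_1>0$ such that $P(u)>\delta_1$
for all $\lambda\ge0$ and all $u\in\Sol_{\kappa,\lambda}$.
\end{itemize}
\end{lemma}

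\begin{proof}
Let $u\in\Sol_{\kappa,\lambda}$. The constants $c,C>0$ below do not depend on
$u$, $\kappa$ or $\lambda$. The set $\{u\ge\theta\}$ is compact by
\eqref{eq:sup}. It is not empty, since otherwise testing \eqref{eq:E} with $u$
would give $u=0$. Let $h$ be the minimum of $|x_3|$ on this set. By
\eqref{eq:sup} and \eqref{eq:slab},
\begin{equation}\label{eq:h}
h\to+\infty\quad\hbox{as }P(u)\to0,\quad\hbox{uniformly in }u,\kappa,\lambda .
\end{equation}

i) Choose $\delta_0$ so that $P(u)\le2\delta_0$ implies $h>0$. On the plane
$x_3=0$ we then have $0<u<\theta$, hence $G(u)<0$, and $\partial_3u=0$ by
evenness. So the left side of \eqref{eq:force} is positive for $t=0$, and
$\kappa+\lambda>0$.

A nonzero $L^2$ function has at most one centre of symmetry. If $u$ were radial,
its centre would therefore lie on the plane $x_3=0$, and $u$ would take all its
values on that plane. This contradicts $\max u\ge\theta$.

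ii) By \eqref{eq:h} it suffices to bound $h$ in terms of $\kappa$. Let $h\ge2$
and set
\[
I(t)=\int_{\{|x_3|<t\}}\big(a|\nabla u|^2+Wu^2+\mu u^2\big).
\]
Testing \eqref{eq:E} with $u$ gives $I(t)\le\irt(g(u)u+\mu u^2)\le C$. For
$0<t\le h-1$, test with $\chi u$, where $\chi=\min\{1,(t+1-|x_3|)^+\}$. Since
$u\le\theta$ on the support of $\chi$,
\[
I(t)\le a\int_{\{t<|x_3|<t+1\}}u|\nabla u|\le C\big(I(t+1)-I(t)\big).
\]
Thus $I(t)\le\frac C{1+C}I(t+1)$, and by iteration $I(1)\le Ce^{-ch}$.

On the other hand $u\ge\theta$ at two points $(\xi',\pm h)$. By \eqref{eq:sup},
the integral of $u^2$ over the unit ball about either point is at least
$(\theta/C_0)^2$. Hence $R_t(u)\ge ch^{-2}$ for $0\le t\le1$. Integrate
\eqref{eq:force} over these $t$, using $\partial_3w\le0$ for $x_3\ge0$ and
$-2G(u)\le Ku^2$ where $u\le\theta$. We get
\[
c\,\kappa\,h^{-2}\le C\,I(1)\le Ce^{-ch},
\]
which bounds $h$.
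\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{th:no}]
Apply Lemma \ref{le:force} to the original $g$, with $a=1$, $\kappa=q^2$ and
$\lambda=t=0$. Since $u$ is $C^1$ and odd in $x_3$, the functions $u$,
$\nabla'u$ and $G(u)$ vanish on the plane $x_3=0$. So \eqref{eq:force} reduces
to \eqref{eq:odd}. Both terms there are nonnegative, hence $R_0(u)=0$. The
kernel of $R_0$ is strictly positive, so $u$ vanishes on one of the two half
spaces. By oddness $u=0$, and then $\phi=qN_u=0$.
\end{proof}

\begin{remark}
The solution in \cite{Az} is sought as a minimizer of $\frac12T+\frac{q^2}4D$
among odd, cylindrically symmetric functions with $V=1$. There is no such
minimizer. Moving the two halves of $u$ apart, and filling the gap with zero,
preserves $T$, $V$ and the symmetries, and strictly decreases $D$. The proof of
\cite[Theorem 3.1]{Az} makes the opposite move. It brings two lumps which drift
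apart back to a fixed distance, and asserts that the sequence remains
minimizing. This overlooks the Coulomb interaction between the lumps, which no
longer tends to zero.
\end{remark}

\begin{proof}[\bf Proof of Theorem \ref{th:yes}]
\emph{Step 1: a path.} For $L\ge0$ let $U_L(x)=U(x',|x_3|-L)$. This is a bounded
continuous path in $X$, and $P(U_L)\to0$ as $L\to+\infty$. For large $L$ we have
$0<U\le\theta$, and so $G(U)<0$, on $\{x_3<-L\}$. Then $V(U_L)>2V(U)$, while
$T(U_L)\le2T(U)$. With $\delta_0$ from Lemma \ref{le:balance}, we can therefore
fix $L_0$ such that
\[
F_0(U_L)<m\quad\hbox{and}\quad P(U_L)<\delta_0\qquad\hbox{for all }L\ge L_0 .
\]

\emph{Step 2: choice of the constants.} There is $\sigma_0>0$ such that, for all
small $\kappa\ge0$ and all $u\in X$,
\begin{equation}\label{eq:shell}
F_\kappa(u)\le m/2,\quad\delta_0\le P(u)\le2\delta_0
\quad\Longrightarrow\quad\|F_\kappa'(u)\|>\sigma_0 .
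\end{equation}
Otherwise Lemma \ref{le:weak} would give $u\in\Sol_{0,0}$ with
$P(u)\le2\delta_0$, against Lemma \ref{le:balance}~i). Choose $\eta>0$ with
\[
m+\eta\le m/2,\qquad 2\eta<\sigma_0\delta_0/M,\qquad F_0(U_{L_0})<m-\eta .
\]
Next fix any $\kappa>0$ so small that \eqref{eq:shell} holds and $F:=F_\kappa$
satisfies
\[
F(U_{L_0})<m-\eta,\qquad F(U_L)<m+\eta\quad\hbox{for all }L\ge L_0 .
\]
Finally take $\delta_1\in(0,\delta_0)$ as in Lemma \ref{le:balance}~ii). By
Lemma \ref{le:level} and $F\ge F_0$, we may decrease it so that, on $X$,
\begin{equation}\label{eq:excl}
P(u)\le\delta_1\quad\Longrightarrow\quad F(u)>m-\eta .
\end{equation}
We claim that $\inf_A\|F'\|=0$, where
\[
A=\{u\in X:\ m-\eta\le F(u)\le m+\eta,\ \ \delta_1\le P(u)\le2\delta_0\}.
\]

\emph{Step 3: a vector field.} Suppose that $\inf_A\|F'\|>0$. By Lemmas
\ref{le:weak} and \ref{le:balance}~ii), also
\[
\inf\{\|F'(u)+\lambda P'(u)\|:\ u\in A,\ P(u)=\delta_1,\ \lambda\ge0\}>0 .
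\]
Let $\sigma>0$ be smaller than both infima. There is a locally Lipschitz field
$Z:X\to X$, with $\|Z\|\le1$, such that
\begin{itemize}
\item[(a)] $\langle F',Z\rangle<-\sigma$ on $A$;
\item[(b)] $\langle F',Z\rangle<-\sigma_0$ on $A\cap\{P\ge\delta_0\}$;
\item[(c)] $\langle P',Z\rangle<0$ on $A\cap\{P=\delta_1\}$.
\end{itemize}
These are strict inequalities, linear in $Z$ and imposed on closed sets. By a
partition of unity it is thus enough to find a suitable vector at each $u\in A$.
If $P(u)>\delta_1$, take $-F'(u)/\|F'(u)\|$ and recall \eqref{eq:shell}. If
$P(u)=\delta_1$, let $z$ be the point of least norm on the ray
$\{F'(u)+\lambda P'(u):\lambda\ge0\}$. Then
\[
\|z\|>\sigma,\qquad\langle F'(u),z\rangle\ge\|z\|^2,\qquad
\langle P'(u),z\rangle\ge0 .
\]
Since $\langle P'(u),u\rangle=2\delta_1>0$, the vector
$-(1-\varepsilon)z/\|z\|-\varepsilon u/\|u\|$ works for small $\varepsilon>0$.

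\emph{Step 4: connectedness.} For $L\ge L_0$ let $u_L(t)$, $t\ge0$, solve
$\dot u=Z(u)$ with $u_L(0)=U_L$. Define two subsets of $[L_0,+\infty)$:
\begin{itemize}
\item $L\in O_1$ if, for some $t\ge0$, $F(u_L(t))<m-\eta$ and $P(u_L)>\delta_1$
on $[0,t]$;
\item $L\in O_2$ if, for some $t\ge0$, $P(u_L(t))<\delta_1$ and $F(u_L)>m-\eta$
on $[0,t]$.
\end{itemize}
They are disjoint, and relatively open by continuous dependence on the initial
datum. Taking $t=0$ and using \eqref{eq:excl}, we see that $L_0\in O_1$, that
all large $L$ lie in $O_2$, and that $L\in O_1\cup O_2$ whenever $U_L\notin A$.

Let now $U_L\in A$, and let $[0,\tau]$ be the largest interval starting at $0$
on which $u_L$ stays in $A$. By (a), $\tau$ is finite and $F(u_L)$ decreases on
$[0,\tau]$; in particular it stays below $m+\eta$. Also $P(u_L)<2\delta_0$ on
$[0,\tau]$. Indeed $\|P'\|\le M$ on $A$, so to reach the value $2\delta_0$ the
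orbit would have to spend a time at least $\delta_0/M$ in
$A\cap\{P\ge\delta_0\}$. By (b), $F$ would then drop by more than $2\eta$, which
is impossible in $A$.

Hence either $F(u_L(\tau))=m-\eta$ or $P(u_L(\tau))=\delta_1$. In the first case
$P(u_L)>\delta_1$ on $[0,\tau)$ by (c), and at $\tau$ by \eqref{eq:excl}; so (a)
gives $L\in O_1$. In the second case $F(u_L)>m-\eta$ on $[0,\tau]$ by
\eqref{eq:excl} and monotonicity; so (c) gives $L\in O_2$.

Thus $[L_0,+\infty)$ is the union of two disjoint nonempty open subsets. This
contradiction proves the claim.

\emph{Step 5: conclusion.} By the claim and Lemma \ref{le:weak}, with
$\lambda_n=0$, there is $v\in\Sol_{\kappa,0}$ with $P(v)\le2\delta_0$. It is
positive and solves $-a\Delta v+\kappa N_vv=g(v)$, with the original $g$ and
some $a\in[a_0,a_1]$. By Lemma \ref{le:balance}~i) it is not radial about any
point. Put
\[
u(x)=v(\sqrt a\,x),\qquad q=\sqrt{a\kappa},\qquad\phi=qN_u .
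\]
Since $N_u(x)=a^{-1}N_v(\sqrt a\,x)$, the pair $(u,\phi)$ solves \eqref{SP}. The
potential $\phi$ is positive and has the symmetries of $u$. Finally
$0<q\le\sqrt{a_1\kappa}$, and $\kappa$ can be taken as small as we wish.
\end{proof}

\end{document}
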